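\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\FJ}{FJ}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

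\begin{document}

\title[Irreducibility of the twisted descent to odd GSpin groups]{Irreducibility and epsilon dichotomy for the twisted automorphic descent to odd GSpin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan constructed a twisted automorphic descent from $(\GL_{2n},\GSpin_2^\delta)$ to the groups $\GSpin^{\delta,\alpha}_{2n+1}$, and showed that for some $\alpha$ it is a non-zero multiplicity-free sum of cuspidal representations. We prove, for every $n$ and every central character, that this sum has a single term, that it is non-zero for exactly one class of $\alpha$ modulo norms, and that this class is given by local root numbers. As an application, we obtain the uniqueness of the globally distinguished representation in the Gan--Gross--Prasad conjecture for $(\GSpin_{2n+1},\GSpin_2^\delta)$. The proofs use neither the endoscopic classification nor the local Gan--Gross--Prasad conjecture.
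\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Automorphic descent produces cusp forms on a classical group as Fourier coefficients of residual Eisenstein series. It is due to Ginzburg, Rallis and Soudry \cite{GRS11}, and Hundley and Sayag \cite{HS16} carried it over to $\GSpin$ groups. Its twisted form, introduced by Jiang, Liu, Xu and Zhang \cite{JLXZ16} and developed by Jiang and Zhang \cite{JZ20}, also reaches non-generic representations and non-split groups. Yan \cite{Yan26} has recently constructed the twisted descent to odd $\GSpin$ groups.

These constructions give a direct sum of cuspidal representations, and in the twisted case they do not say which inner form carries it. For odd orthogonal groups, the untwisted descent is irreducible by the local converse theorem of Jiang and Soudry \cite{JS03}. The irreducibility of the twisted descent was left open in \cite{JLXZ16} for $n>1$. In \cite{JZ20} it is deduced from the endoscopic classification and the local Gan--Gross--Prasad (GGP) conjecture. For $\GSpin$ groups, Yan proves irreducibility and identifies the inner form when $n=1$, using the Jacquet--Langlands correspondence and the theorems of Waldspurger and Tunnell--Saito. In this paper we do both for all $n$.

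\subsection{Twisted automorphic descent to odd $\GSpin$ groups}\label{ss:main}

Let $F$ be a number field with adele ring $\A$. Let $E=F(\sqrt{-\delta})$ be a quadratic field extension, with quadratic character $\eta$ and conjugation $c$. Let $V_0=\langle1,\delta\rangle$ be $E$ with its norm form, and put $T=\GSpin(V_0)=\mathrm{Res}_{E/F}\GL_1$. Throughout the paper we keep the hypotheses of \cite[Theorem 1.1]{Yan26}:
\begin{itemize}
\item $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ is an isobaric representation of $\GL_{2n}(\A)$, the $\tau_i$ are distinct unitary cuspidal representations, and each $L(s,\tau_i,\wedge^2\otimes\omega^{-1})$ has a pole at $s=1$;
\item $\sigma$ is an automorphic character of $T(\A)$ whose restriction to $\A^\times$ is $\omega$;
\item $L(\frac12,\wt\tau\times\Sigma)\ne0$, where $\Sigma$ is the automorphic induction of $\sigma$ to $\GL_2(\A)$.
\end{itemize}
Since $\wt\tau\cong\tau\otimes\omega^{-1}$, this central value is $L(\frac12,\sigma\times\tau\otimes\omega^{-1})$.

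Let $V$ be the sum of $V_0$ and $2n$ hyperbolic planes, let $H=\GSpin(V)$, and let $P\subset H$ be the standard parabolic subgroup with Levi $M=\GL_{2n}\times T$. The Eisenstein series induced from $\tau|\cdot|^s\otimes\sigma$ has a pole of order $r$ at $s=\frac12$. Its leading coefficients form a representation $\CE=\CE_{\tau\otimes\sigma}$. For $\alpha\in F^\times$, the twisted descent $\TD_\alpha=\TD_{\psi_{n,\alpha}}(\CE)$ is a space of Bessel coefficients of $\CE$ (see Section~\ref{s:prelim}). It consists of functions on
\[
G_\alpha=\GSpin^{\delta,\alpha}_{2n+1},
\]
the $\GSpin$ group of the sum of $\langle1,\delta,\alpha\rangle$ and $n-1$ hyperbolic planes. This group is split at $v$ if and only if $\eta_v(-\alpha)=1$.

By \cite[Theorem 1.1]{Yan26}, $\TD_\alpha$ is a multiplicity-free sum $\pi_1\oplus\pi_2\oplus\cdots$ of cuspidal representations with weak transfer $\tau$, and it is non-zero for some $\alpha$. For each place $v$ put
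\[
\epsilon_v(\tau,\sigma)=\epsilon(\tfrac12,\wt\tau_v\times\Sigma_v,\psi_v)\,(\omega_v\eta_v)(-1)^n .
\]
This sign does not depend on the additive character $\psi_v$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $\tau$ and $\sigma$ be as above.
\begin{enumerate}
\item The descent $\TD_\alpha$ is non-zero if and only if
\[
\eta_v(-\alpha)=\epsilon_v(\tau,\sigma)\quad\text{for every place }v.
\]
These $\alpha$ form a single coset of $\Nm_{E/F}(E^\times)$. The corresponding group $G_\alpha$ is non-split exactly at the places where $\epsilon_v(\tau,\sigma)=-1$.
\item For such $\alpha$, the descent $\TD_\alpha$ is an irreducible cuspidal representation of $G_\alpha(\A)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $n=1$ is treated in \cite[Theorem 1.5]{Yan26}, and there the condition in (1) is that of Tunnell and Saito. For $\omega=1$, the theorem gives the irreducibility of the descent of \cite{JLXZ16} without the two inputs used in \cite{JZ20}.
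\end{remark}

\subsection{Application to the global Gan--Gross--Prasad conjecture}

According to \cite[\S26]{GGP12}, exactly one member of the global Vogan packet of $\tau$ should have a non-zero Bessel period against $\sigma^{-1}$. Existence is \cite[Theorem 9.1]{Yan26}. We obtain uniqueness.

\begin{theorem}\label{thm:GGP}
Let $\alpha\in F^\times$, and let $\pi$ be an irreducible space of cusp forms on $G_\alpha(\A)$ with central character $\omega$ and weak transfer $\tau$. The Bessel period of $(\pi,\sigma^{-1})$ is non-zero if and only if $\pi$ is not orthogonal to $\TD_\alpha$. In that case $\eta_v(-\alpha)=\epsilon_v(\tau,\sigma)$ for all $v$, and $\pi\cong\TD_\alpha$.
\end{theorem}

\begin{remark}
We do not prove that $\TD_\alpha$ has multiplicity one in the cuspidal spectrum. Nor do we prove that the existence of local Bessel functionals at all places forces $\pi\cong\TD_\alpha$.
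\end{remark}

\subsection{The method}

The nilpotent orbit $[(2n)^2,1^2]$ of $H$ has an $\SL_2$ in its stabilizer. We realize the Bessel periods of the spaces $\TD_\alpha$ as the Fourier coefficients of a function on this $\SL_2$, and we show that this function is orthogonal to cusp forms. Thus the Bessel period of the descent of $\phi$ depends only on the constant term $\phi_P$. This remains true for every $\phi$ with the same unramified components as $\CE$.

Next, starting from one summand $\pi$ of $\TD_\alpha$, we build a residual representation of $\GSpin_{6n+5}$. Descending twice and projecting to an eigenspace of a group of signs gives back $\pi$ and nothing else. The intermediate descent lives on $H$. By the first step we may replace it by $\CE$ when computing Bessel periods, and this forces $\TD_\alpha=\pi$. The local signs that intervene, and the root numbers in Theorem~\ref{thm:main}, are read off from functional equations of Rankin--Selberg integrals.

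The idea of recovering a cusp form by two successive descents is due to Ginzburg, Jiang and Soudry \cite{GJS12}, for metaplectic groups; see also \cite{Liu13}. Our first step removes the need to know that $\CE$ has no cuspidal copy. The use of an $\SL_2$ in the stabilizer of an orbit is in the spirit of \cite{JLS16}, and the use of intertwining operators to detect root numbers is in the spirit of \cite{GI16}.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:local} contains the computations at unramified places. Section~\ref{s:Fourier} compares the Fourier coefficients that we need, and Section~\ref{s:period} carries out the first step. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{s:signs} and~\ref{s:irr}. Theorem~\ref{thm:GGP} is proved in Section~\ref{s:GGP}.

\section{The $\GSpin$ groups and the twisted descent}\label{s:prelim}

\subsection{Conventions}

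We identify unipotent subgroups of $\GSpin$ and of $\SO$. We identify the Lie algebra of $\SO$ with $\wedge^2$ by $(x\wedge y)z=(y,z)x-(x,z)y$. We write $[R]=R(F)\bs R(\A)$, divided also by the central $\A^\times$ when $R$ is a $\GSpin$ group. Automorphic functions are smooth and of uniform moderate growth, and on $\GSpin$ groups they transform under $\A^\times$ by $\omega$. Archimedean representations are Casselman--Wallach representations. The symbols $\times$ and $\rtimes$ denote normalized parabolic induction.

The central character of $\tau$ is $\omega^n$, so $\omega$ and $\sigma$ are unitary. The exponents of each $\tau_v$ lie in $(-\frac12,\frac12)$. The representation $\Sigma$ has central character $\omega\eta$, and $\wt\Sigma\cong\Sigma\otimes\omega^{-1}$.

Suppose that $\omega_v=\chi^2$. Twisting by $\chi^{-1}$ composed with the Clifford norm turns our local representations into representations of special orthogonal groups, and makes $\tau_v$ and $\Sigma_v$ self-dual. We call this \emph{passing to} $\SO$.

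\subsection{Bessel coefficients}

Fix a non-trivial character $\psi$ of $F\bs\A$. A \emph{Bessel datum of depth} $\ell$ is a sequence $(x_1,\dots,x_\ell;x_{\ell+1})$ of independent, mutually orthogonal vectors, of which the last is anisotropic and the others are isotropic. Its \emph{length} is the square class of $(x_{\ell+1},x_{\ell+1})$. Choose $x_{-1},\dots,x_{-\ell}$ dual to $x_1,\dots,x_\ell$, spanning an isotropic space orthogonal to $x_{\ell+1}$. The Bessel coefficient is the Fourier coefficient along the unipotent radical $N_\ell$ of the flag defined by $x_1,\dots,x_\ell$, against the character
\[
u\mapsto\psi\Big(\sum_{i=1}^\ell(ux_{i+1},x_{-i})\Big).
\]
Up to rational conjugation it depends only on the depth and the length. The corresponding local twisted Jacquet modules are called Bessel modules and are denoted by $J_\ell$.

Fix $\alpha$. Let $A_\ell$ be the quadratic space with basis $a_i$, $|i|\le\ell$, and let $B$ have basis $b_j$, $|j|\le n-1$. Here $(a_i,a_{-i})=(b_j,b_{-j})=1$ for $i,j\ne0$, $(a_0,a_0)=-\alpha$, $(b_0,b_0)=\alpha$, and all other products are zero. Put
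\[
W=B\oplus V_0,\qquad G=G_\alpha=\GSpin(W),\qquad\text{so that } V\cong A_n\oplus W.
\]
For a function $\phi$ on $[H]$, let $D\phi$ be its Bessel coefficient for $(a_n,\dots,a_1;a_0)$, restricted to $G(\A)$. Then $\TD_\alpha=D\CE$. For a function $\varphi$ on $[G]$, let $\CP(\varphi)$ be the integral over $[T]$, against $\sigma^{-1}$, of its Bessel coefficient for $(b_{n-1},\dots,b_1;b_0)$. We call $g\mapsto\CP(g\varphi)$ the \emph{Bessel function} of $\varphi$. Put
\[
\CB(\phi)=\CP(D\phi).
\]

We will use three symmetries.
\begin{itemize}
\item The isometry $-1_{A_n}\oplus1_W$ induces an outer automorphism $\iota$ of $H$. It is trivial on $G$, and $D(\phi\circ\iota)=D\phi$. It carries $\CE$ to $\CE^c=\CE_{\tau\otimes\sigma^c}$.
\item Let $\varepsilon\in G(F)$ lift $-1_B\oplus c$. Then $\varphi\mapsto\CP(\varepsilon\varphi)$ is the Bessel period formed with $\sigma^c$ in place of $\sigma$.
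\item Let $t\in E^\times$ have norm $d$. On a space $X\oplus V_0\oplus X^*$, with $X$ and $X^*$ isotropic and dual, the similitude $(d,t,1)$ induces an automorphism $\theta_t$ of the $\GSpin$ group. It is trivial on $\GL(X)\times T$, and it multiplies the lengths of Bessel data by $d$.
\end{itemize}
Since $\theta_t$ preserves $\CE$, we see that
\begin{equation}\label{eq:coset}
\text{the non-vanishing of $\TD_\alpha$ depends only on }\alpha\Nm_{E/F}(E^\times).
\end{equation}

\subsection{Known results}

We take the following from \cite[\S3.1, Theorems 1.1 and 9.1]{Yan26}.

The representation $\CE$ is irreducible and square-integrable. By the Langlands classification, $\phi\mapsto\phi_P$ identifies it with the unique irreducible subrepresentation of $\tau|\cdot|^{-1/2}\rtimes\sigma$. In particular $\CE_v\circ\iota\cong\CE_v$ if and only if $\sigma_v=\sigma_v^c$.

The $L^2$-closure $\CH$ of $D\CE$ is a multiplicity-free sum of cuspidal representations $\pi_i$ with weak transfer $\tau$. It is non-zero for some $\alpha$, and $\CP$ is non-zero on each $\pi_i$. Consequently
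\begin{equation}\label{eq:inj}
\text{a smooth vector of $\CH$ is determined by its Bessel function.}
\end{equation}

\begin{remark}
When $r>1$, $\CE$ has non-zero constant terms along maximal parabolic subgroups other than $P$. They are built from the representations $\CE_{\tau'\otimes\sigma}$ with $\tau'$ a proper subsum of $\tau$. These have no Bessel coefficients of depth $\ge n$, by \cite[\S4.2]{Yan26}. So the cuspidality criterion of \cite[\S5.2]{Yan26} applies in this case as well.
\end{remark}

We also use Franke's theorem, in the form of \cite[Theorem 1.4]{FS98}. Let $\gamma_1,\dots,\gamma_q$ be pairwise non-isomorphic unitary cuspidal representations of general linear groups, and let $s_1\ge\dots\ge s_q$ be real.
\begin{itemize}
\item[(F)] The Eisenstein series on the general linear group is holomorphic at the point $\bigotimes\gamma_i|\cdot|^{s_i}$, and its Taylor coefficients there span the automorphic forms with this cuspidal support. Hence such a form is determined by its cuspidal component for this ordering.
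\end{itemize}
If such a form is a Hecke eigenform at almost all places, then it is a value of the Eisenstein series. Indeed, the traces of the Satake parameters of the $\gamma_i$ are linearly independent functions of the place. So the Hecke eigenvalues give local coordinates in $(s_1,\dots,s_q)$, and no derivatives can occur.

\section{Twisted Jacquet modules at unramified places}\label{s:local}

Let $u$ be an odd finite place at which all data are unramified, and pass to $\SO$. Then $\tau_u$ is induced from characters $\mu_1^{\pm1},\dots,\mu_n^{\pm1}$. The character $\sigma_u$ becomes a unitary character $\nu$ of $\SO(V_0)$, which is trivial if $u$ is inert. Put
\[
\lambda_j=\mu_1({\det}_j)\times\cdots\times\mu_n({\det}_j),\qquad I_u=\lambda_2\rtimes\nu^{(-1)^n},
\]
where $\det_j$ is the determinant of $\GL_j$. Define $I_u^c$ in the same way with $\nu^{-1}$. The spherical constituents of $I_u$ and $I_u^c$ are $\CE_u$ and $\CE_u^c$.

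We need the following case of the Leibniz rule \cite[Theorem 5.1]{GRS11}. Let $\lambda$ be induced from $b$ characters of general linear groups, and let $\lambda^-$ be obtained by lowering each block size by one. Suppose that the Bessel modules of $\varsigma$ of depth $>d$ vanish. Then those of $\lambda\rtimes\varsigma$ of depth $>b+d$ vanish, and
\begin{equation}\label{eq:Leibniz}
J_{b+d}(\lambda\rtimes\varsigma)\equiv\lambda^-\rtimes J_d(\varsigma)
\end{equation}
up to semisimplification and outer conjugation. Both Bessel data have the same length, and the right side is zero if the space underlying $\varsigma$ has no such datum. If the stabilizer of that datum is $\SO_0$, both outer conjugates occur.

\begin{lemma}\label{lem:Iu}
The following hold for $I_u$, and for $I_u^c$ with $\nu^{-1}$ in place of $\nu$.
\begin{enumerate}
\item The Bessel modules of depth $>n$ vanish.
\item In the minimal Jacquet module, the character of the first $\GL_1$ always has exponent $\le0$.
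\item In the Jacquet module along $P$, the constituent $\tau_u|\cdot|^{-1/2}\otimes\nu$ occurs once. It is the only constituent on which the center of $\GL_{2n}$ has exponent $-n$. It is also the only generic constituent on which $\SO(V_0)$ acts unitarily.
\item Let $u$ be split, and take either standard parabolic subgroup with Levi $\GL_{2n+1}$. The center of this Levi lies in $\GL_{2n}\times\SO(V_0)$. It acts on the generic constituents of the Jacquet module by the restriction of $|\det|^{-1/2}\otimes\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Leibniz rule. For the rest we apply the geometric lemma. If both entries of the block $\mu_i(\det_2)$ go to the general linear factor, that block contributes
\[
\mu_i({\det}_2),\qquad\mu_i^{-1}({\det}_2),\qquad\text{or}\qquad\mu_i|\cdot|^{-1/2}\times\mu_i^{-1}|\cdot|^{-1/2}.
\]
Only the last is generic. It has the smallest central exponent, and it uses exactly one sign change. This gives (4).

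Along $P$, at a split place, one entry $\mu_i^{\pm1}|\cdot|^{\pm1/2}$ may instead go to $\SO(V_0)$. That character is not unitary, and the central exponent on $\GL_{2n}$ then exceeds $-n$. This gives (3). Finally, the first character in the minimal Jacquet module is $\mu_i^{\pm1}|\cdot|^{-1/2}$ or $\nu^{\pm1}$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:Piu}
Let $\Pi_u$ be the spherical representation of the split group $\SO_{6n+5}$ with Satake parameter
\[
\tau_u|\cdot|\boxplus\tau_u\boxplus\tau_u|\cdot|^{-1}\boxplus\Sigma_u|\cdot|^{1/2}\boxplus\Sigma_u|\cdot|^{-1/2}.
\]
Its Bessel modules of depth $>n+1$ vanish. A Bessel module of depth $n+1$ vanishes unless the remaining space of dimension $4n+2$ has the discriminant character $\eta_u$. In that case it has finite length, and its constituents occur in $I_u\oplus I_u^c$.
\end{lemma}

\begin{proof}
The representation $\Pi_u$ is a constituent of $\lambda_3\rtimes\Theta$, where $\Theta$ is the spherical representation of $\SO_5$ with parameter $\Sigma_u|\cdot|^{1/2}\boxplus\Sigma_u|\cdot|^{-1/2}$. By the Leibniz rule it is enough to treat $\Theta$. The module $J_1(\Theta)$ is a representation of $\SO(K)$ for a binary space $K$.

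If $u$ is split, $\Theta$ is a constituent of $\nu(\det_2)\rtimes1$. So $J_2(\Theta)=0$. Also $J_1(\Theta)=0$ unless $K$ is split, and then its constituents are among $\nu^{\pm1}$.

If $u$ is inert, $\Theta$ is a constituent both of $\eta_u|\cdot|^{1/2}\rtimes1_{\SO_3}$ and of $|\cdot|^{1/2}\rtimes(\eta_u\circ\mathrm{sn})$, where $\mathrm{sn}$ is the spinor norm. So $J_2(\Theta)=0$, and $J_1(\Theta)$ has dimension at most one. The group $\SO(K)$ acts on it both trivially and by $\eta_u\circ\mathrm{sn}$. The spinor norms of $\SO(K)$ are the norms from the discriminant algebra of $K$. Hence $J_1(\Theta)=0$ unless this algebra is $E_u$.
\end{proof}

\section{Certain Fourier coefficients}\label{s:Fourier}

\subsection{Root exchange}

We use the following form of the root exchange lemma of \cite[\S7.1]{GRS11}. Let $X\rtimes Y$ be a unipotent $F$-group, and let $X_0\subset X$ be a $Y$-stable subgroup containing the commutator subgroup of $X$. Let $\chi$ be a character of $[X_0\rtimes Y]$ which is trivial on that commutator subgroup. The characters of $[X]$ extending $\chi|_{X_0}$ are the rational points of an affine space $\mathfrak X$, on which $Y$ acts.

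Let $\phi$ be a smooth function, left invariant under the rational points of $X\rtimes Y$. Suppose that its Fourier coefficients for $\xi\in\mathfrak X(F)$ vanish outside the orbit of one point $\xi_0$, with stabilizer $Y_0$. Let $\phi'$ and $\phi''$ be the coefficients of $\phi$ along $(X_0\rtimes Y,\chi)$ and $(X\rtimes Y_0,\xi_0\chi)$. Expanding along $X_0\bs X$ and unfolding gives the absolutely convergent formula
\begin{equation}\label{eq:exchange}
\phi'(xh)=\int_{Y_0(\A)\bs Y(\A)}\xi_0(yxy^{-1})\,\phi''(yh)\,\chi^{-1}(y)\,dy,\qquad x\in X(\A).
\end{equation}

Orbits of unipotent groups are closed. So \eqref{eq:exchange} is the Fourier transform of a finite measure on $\mathfrak X(\A)$, and Fourier inversion recovers $\phi''(h)$ as a limit of integrals of $\phi'(xh)$ against factorizable Schwartz functions. It follows that $\phi'$ and $\phi''$ are \emph{linked}, by which we mean:
\begin{itemize}
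\item one of them vanishes identically if and only if the other does;
\item as $\phi$ runs over a representation $\Pi_v\otimes\Pi^v$, one of the functionals $\phi'(1)$, $\phi''(1)$ is a pure tensor if and only if the other is.
\end{itemize}
Over a $p$-adic field, the same hypothesis on twisted Jacquet modules along $X$ gives an isomorphism between the two modules corresponding to $\phi'$ and $\phi''$. It is equivariant, up to a modulus character, for any group normalizing the data.

\subsection{The Fourier--Jacobi coefficient attached to $[(2m)^2,1,\dots,1]$}

Let $V_1$ be a non-degenerate quadratic space, let $G_1=\GSpin(V_1)$, and let
\[
\mathbf V=\langle e_{\pm1},\dots,e_{\pm2m}\rangle\oplus V_1,
\]
where the $(e_i,e_{-i})$ are orthogonal hyperbolic pairs. Let $W_l$ be the orthogonal complement of $e_{\pm1},\dots,e_{\pm l}$. We consider functions $\phi$ on $[\GSpin(\mathbf V)]$ with the following property.
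\begin{itemize}
\item[(V)] The Bessel coefficients of $\phi$ of depth $>m$ vanish. So do its constant terms along the stabilizers of isotropic subspaces of dimension $>2m$.
\end{itemize}

For $a\in F^\times$, let $\phi_a$ be the iterated Bessel coefficient for the two data
\[
(e_1,\dots,e_m;\,e_{m+1}+ae_{-m-1}),\qquad(e_{-2m},\dots,e_{-m-2};\,e_{m+1}-ae_{-m-1}),
\]
where the vectors of the second are rescaled as in the proof below. These data have depths $m$ and $m-1$, and lengths $2a$ and $-2a$. Let $\phi_0$ be the constant term along the stabilizer of $\langle e_1,\dots,e_{2m}\rangle$, followed by the Whittaker coefficient on $\GL_{2m}$.

Put
\[
f_a=\sum_{i<2m}e_{i+1}\wedge e_{-i}+a\,e_{-m-1}\wedge e_{-m},\qquad
\mathsf n=\sum_{i=1}^m(-1)^{m-i}e_i\wedge e_{2m+1-i}.
\]
A neutral element $h_0$ for $f_0$ acts on $e_{\pm i}$ by $\pm(2m+1-2i)$. The pair $(h_0,f_0)$ is centralized by $\SL_2\times G_1$. The upper unipotent subgroup of this $\SL_2$ is $N=\{\exp t\mathsf n\}$, and its diagonal torus acts on $e_{\pm i}$ by $t^{\pm1}$.

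Let $U_j$ be the group on which the $h_0$-weights are $\ge j$. The element $f_0$ defines a character $\psi_0$ of $[U_2]$. Modulo the kernel of the underlying linear form, $U_1$ is the Heisenberg group of $(e_m\wedge V_1)\oplus(e_{-m-1}\wedge V_1)$. Let $\vartheta_\Phi$, for $\Phi\in\mathcal S(V_1(\A))$, be its theta series, with $G_1$ acting linearly on $\Phi$. For a rapidly decreasing function $\beta$ on $[G_1]$, put
\[
\FJ^\beta(\phi,\Phi)(s)=\int_{[G_1]}\int_{[U_1]}\phi(usg)\,\overline{\vartheta_\Phi(usg)}\,\overline{\beta(g)}\,du\,dg.
\]
This is an automorphic function on $\SL_2(\A)$ if $\dim V_1$ is even. It is a genuine automorphic function on the double cover if $\dim V_1$ is odd.

Let $C=\prod_v\{\pm1\}$ be the center of $\SL_2(\A)$, and let $\kappa$ be a character of $C$. Put
\[
\phi_a^\beta(h)=\int_{[G_1]}\phi_a(gh)\overline{\beta(g)}\,dg,\qquad
\phi_a^{\beta,\kappa}(h)=\int_C\kappa(z)\phi_a^\beta(zh)\,dz.
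\]

\begin{proposition}\label{prop:FJ}
Assume \textup{(V)}, and let $a\in F$.
\begin{enumerate}
\item The $a$-th Fourier coefficient of $\FJ^\beta(h\phi,\Phi)$ along $N$, as a function of $(h,\Phi)$, is linked with $\phi_a^\beta$.
\item The same holds for $\phi_a^{\beta,\kappa}$ and the projection $\FJ^{\beta,\kappa}$ of $\FJ^\beta$ to an eigenspace of the center. The eigenspace depends only on $\kappa$.
\item If the diagonal torus acts on the left on $\phi_0$ by a character, then it acts by a character on the constant term of $\FJ^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U^\flat=U_2\exp(e_m\wedge V_1)$. Let $\phi_a^\flat$ be the coefficient of $\phi$ along $U^\flat N$ for the character which is $\psi_0$ on $U_2$, trivial on $\exp(e_m\wedge V_1)$, and $\psi(at)$ on $\exp t\mathsf n$. Unfolding the theta series shows that the $a$-th coefficient of $\FJ^\beta(h\phi,\Phi)$ at the identity is
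\[
\int_{V_1(\A)}(\phi_a^\flat)^\beta\big(\exp(e_{-m-1}\wedge y)h\big)\,\overline{\Phi(y)}\,dy.
\]
So it is linked with $(\phi_a^\flat)^\beta$. The torus, and in particular the center, acts by a character on the functional $\Phi\mapsto\Phi(0)$.

We now pass from $\phi_a^\flat$ to $\phi_a$ by repeated use of \eqref{eq:exchange}. All groups and characters that occur are preserved by $C\times G_1(\A)$, and also by the torus when $a=0$. Hence \eqref{eq:exchange} survives the averages against $\beta$ and $\kappa$, and all three assertions will follow.

Grade $\mathbf V$ by $\deg e_{\pm i}=\pm(m+1-i)$ and $\deg V_1=0$. Let $U$ be the unipotent group of positive degree. It has the character $\psi_a(\exp x\wedge y)=\psi((f_ax,y))$. First take
\[
X=U,\qquad X_0=U\cap U^\flat N,\qquad Y=\exp\langle e_{-i}\wedge e_{-j}:i+j=2m+2\rangle.
\]
Then $X_0\rtimes Y=U^\flat N$, and both $\mathfrak X$ and $Y$ have dimension $m-1$. The element $\exp y\in Y$ translates $\mathfrak X$ by $[y,f_0]$. Since $y$ has $h_0$-weight $2$, the map $y\mapsto[y,f_0]$ is injective. So $Y$ acts simply transitively, and we reach the coefficient along $(U,\psi_a)$.

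We continue row by row. At the start of step $l\ge1$, we are integrating over $N_{l-1}$ and then over $X_0\rtimes Y$, where now
\[
X=\exp(e_l\wedge W_l),\qquad X_0=X\cap U,\qquad Y=U\cap\SO(W_l).
\]
Characters of $[X]$ are vectors of $W_l$, and $\mathfrak X=f_ae_l+W_l^{\ge\deg e_l}$. If the step selects $\xi_0=e_{l+1}$, then the stabilizer $Y_0$ is the group $X_0\rtimes Y$ of the next step.

For $l\le m$, the group $Y$ is transitive on $\mathfrak X$. If $a\ne0$ we stop after step $m$, with $\xi_0=e_{m+1}+ae_{-m-1}$. Its stabilizer in $Y$ is the unipotent group of the second Bessel datum. The restriction of $\psi_a$ to it is the Bessel character, after rescaling the vectors of that datum. This gives $\phi_a$.

Let $a=0$. For $m<l<2m$, the isotropic vectors of $\mathfrak X$ form the orbit of $e_{l+1}$. The anisotropic ones give Bessel coefficients of depth $l$, which vanish. For $l=2m$ we have $\mathfrak X=V_1$ and $Y=1$. The vector $0$ gives $\phi_0$, and anisotropic vectors give zero. For a non-zero isotropic vector, we adjoin it to the flag and expand along the next row, and so on. Every term then ends in a Bessel coefficient or a constant term which vanishes by (V).
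\end{proof}

\section{The Bessel period of the descent}\label{s:period}

Let $\CA$ be the space of automorphic functions $\phi$ on $[H]$ with the following property. For almost all $u$, the $H(F_u)$-module generated by $\phi$ has finite length, and its constituents occur in $I_u\oplus I_u^c$. We do not assume finiteness under the center of the enveloping algebra. The space $\CA$ contains $\CE+\CE^c$ and is stable under $\iota$.

In this section we take $m=n$, $V_1=V_0$ and $\beta=\sigma$. Condition (V) holds on $\CA$ by Lemma~\ref{lem:Iu}(1). For $2a=-\alpha$, the function $\phi_a^\sigma$ is $h\mapsto\CB(h\phi)$, up to a rational translation. Put $\chi=\sigma/\sigma^c$. At the two places of $E$ above a split place $u$, its components are $\nu^{\pm2}$.

\begin{lemma}\label{lem:nocusp}
Let $\phi\in\CA$. If $\chi\ne1$, assume that there is a split place $u_0$, as in the definition of $\CA$, at which $\nu^2\ne1$ and only constituents of $I_{u_0}$ occur. Then $\FJ^\sigma(\phi,\Phi)$ is orthogonal to all cusp forms on $\SL_2(\A)$.
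\end{lemma}

\begin{proof}
Suppose that it has a non-zero projection to a cuspidal representation $\Xi$. Let $u$ be a split place as in the definition of $\CA$. Assume that $\Xi_u$ embeds in the principal series of a character $\xi_u$ with exponent in $(-1,1)$. This holds for almost all $u$. We claim that
\begin{equation}\label{eq:xi}
\xi_u\in\{1,\nu^2,\nu^{-2}\},\quad\text{and $\xi_u=1$ if only constituents of $I_u$ occur.}
\end{equation}

Compose the projection with the Jacquet functional of $\Xi_u$. By Frobenius reciprocity, we obtain a non-zero $(U^\flat N,\psi_0)$-equivariant functional on a constituent $\Pi$ of the module generated by $\phi$. It transforms under $\SO(V_0)$ by $\nu$. It transforms under the torus of $\SL_2$ by $\xi_u$ times an integral power of $|\cdot|$.

Apply the local form of the proof of Proposition~\ref{prop:FJ}, through step $2n-1$. This moves the functional to the twisted Jacquet module of $\Pi$ along $N_{2n-1}$, and changes only the integral power of $|\cdot|$. Under $\exp(e_{2n}\wedge V_0)$, this module is the space of compactly supported sections of a sheaf on $V_0$. By Lemma~\ref{lem:Iu}(1), the sheaf is supported on the origin and the two punctured isotropic lines. Each of these three sets is an orbit of the product of our two tori. So one of the three stalks carries a functional which is equivariant under the stabilizer.

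The stalk at the origin is the Whittaker module of the Jacquet module along $P$. The other two stalks are the Whittaker modules of the Jacquet modules for the Levi subgroups $\GL_{2n+1}$. In each case the stabilizer is the center of the Levi. By Lemma~\ref{lem:Iu}(3) and (4), the claim \eqref{eq:xi} holds up to an integral power of $|\cdot|$. The bound on the exponent of $\xi_u$ forces this power to be trivial.

Choose a cuspidal representation of $\GL_2(\A)$ whose restriction contains $\Xi$. Let $\mathsf A$ be the adjoint lift of its base change to $E$. Either $\mathsf A$ has no trivial isobaric summand, or $\Xi$ is dihedral for $E$ and $\mathsf A=1\boxplus\mu\boxplus\mu^{-1}$ with $\mu\ne1$. By \eqref{eq:xi}, the traces $\mathsf a_w$ of its Satake parameters satisfy
\[
(\mathsf a_w-3)\big(\mathsf a_w-1-\chi(\varpi_w)-\chi(\varpi_w)^{-1}\big)=0
\]
on a set of places of $E$ of density one.

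Write $\langle\cdot,\cdot\rangle$ for the number of common isobaric summands, counted with multiplicity. By Rankin--Selberg theory it is the Dirichlet average of the product of one trace with the conjugate of the other. If $\chi=1$ we get $\langle\mathsf A,1\rangle=3$, which is impossible. If $\chi\ne1$, averaging gives
\[
\langle\mathsf A,\mathsf A\rangle-4\langle\mathsf A,1\rangle-2\langle\mathsf A,\chi\rangle+3=0.
\]
Since $\langle\mathsf A,\mathsf A\rangle\ge\langle\mathsf A,\chi\rangle^2$, we cannot have $\langle\mathsf A,1\rangle=0$. So $\mathsf A=1\boxplus\mu\boxplus\mu^{-1}$. Then $\langle\mathsf A,\mathsf A\rangle\ge3$, so $\langle\mathsf A,\chi\rangle\ge1$ and $\mu=\chi^{\pm1}$. Therefore $\Xi_{u_0}$ embeds in the unitary principal series of $\nu^2\ne1$. This contradicts \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:p}
For each $\phi\in\CA$ there is a unique $p(\phi)\in\CE+\CE^c$ with $p(\phi)_P=\phi_P$.
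\end{lemma}

\begin{proof}
Uniqueness is clear. The space of functions of uniform moderate growth is the direct sum of its parts attached to the associate classes of parabolic subgroups \cite[Theorem 2.4]{BLS96}. This decomposition commutes with $H(\A)$, so it preserves $\CA$. The parts whose class has no member inside $P$ have zero constant term along $P$. We may therefore assume that the cuspidal components of $\phi$ lie along standard parabolic subgroups $Q\subset P$.

Let $L$ be the Levi of such a $Q$. Jacquet modules preserve finite length. So, for almost all $u$, a fixed ideal of finite codimension in the group algebra of the center of $L(F_u)$ kills $\phi_Q$. Two places with different residue characteristics give a dense subgroup of the real vector space $\mathfrak a_Q$. Hence the cuspidal components of $\phi_Q$ are exponential polynomials on $\mathfrak a_Q$, of bounded degree.

Each exponent gives a cuspidal representation of $L(\A)$ whose standard Satake parameters are almost everywhere those of
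\[
\tau|\cdot|^{1/2}\boxplus\tau|\cdot|^{-1/2}\boxplus\Sigma.
\]
By the classification theorem of Jacquet and Shalika \cite{JS81}, it is $\bigotimes_i\tau_i|\cdot|^{\pm1/2}\otimes\sigma'$ in some order, with $\sigma'\in\{\sigma,\sigma^c\}$. There are finitely many possibilities, so $\phi$ is an automorphic form.

Suppose that an exponent $+\frac12$ occurs. By (F), applied to $\phi_P$, it also occurs in the first position. This contradicts Lemma~\ref{lem:Iu}(2). So all exponents equal $-\frac12$, and $\phi$ is square-integrable by Langlands' criterion \cite[I.4.11]{MW95}.

We may now assume that $\phi$ generates an irreducible representation. By Lemma~\ref{lem:Iu}(3), the functions $x\mapsto\phi_P(xh)$ on $M(\A)$ are Hecke eigenforms at almost all places. By the observation following (F), $\phi_P$ lies in $\tau|\cdot|^{-1/2}\rtimes\sigma'$. It generates an irreducible subrepresentation, so it is the constant term of an element of $\CE$ or $\CE^c$.
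\end{proof}

\begin{proposition}\label{prop:constant}
For all $\phi\in\CA$ we have $\CB(\phi)=\CB(p(\phi))$.
\end{proposition}

\begin{proof}
We must show that $\phi_P=0$ implies $\CB(\phi)=0$. Suppose first that $\phi$ satisfies the hypothesis of Lemma~\ref{lem:nocusp}. By Proposition~\ref{prop:FJ} with $a=0$, each $\FJ^\sigma(h\phi,\Phi)$ is cuspidal. By Lemma~\ref{lem:nocusp} it is zero. Proposition~\ref{prop:FJ} with $2a=-\alpha$ then gives $\CB(\phi)=0$.

In the remaining case $\chi\ne1$. Choose a split place $u_0$ as in the definition of $\CA$, with $\nu^2\ne1$. The cuspidal supports of $I_{u_0}$ and $I_{u_0}^c$ differ by one sign change, and none of their entries is its own inverse. So they are not conjugate. Hence $\phi=\phi_1+\phi_2$ inside the module generated by $\phi$, where $\phi_1$ involves only $I_{u_0}$ and $\phi_2$ only $I_{u_0}^c$. The first case applies to $\phi_1$ and to $\phi_2\circ\iota$, and $\CB(\phi_2\circ\iota)=\CB(\phi_2)$.
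\end{proof}

\begin{proposition}\label{prop:factor}
For each place $v$, the functional $\CB$ on $\CE=\CE_v\otimes\CE^v$ is a pure tensor. If $\pi_1$ and $\pi_2$ are summands of $\CH$, then there are summands of $\CH$ with components $\pi_{1,v}$ and $\pi_{2,v}$ at $v$ which are isomorphic to each other outside $v$.
\end{proposition}

\begin{proof}
The functional $\phi\mapsto\phi_0^\sigma(1)$ is a pure tensor, by the uniqueness of Whittaker functionals for $\tau$. By Proposition~\ref{prop:FJ}, the constant term of $\FJ^\sigma(\phi,\Phi)$ is then a tensor product of two maps. The first sends $(\phi_v,\Phi_v)$ to a principal series of $\SL_2(F_v)$. Let $\mathcal R_v$ be its image. At an archimedean place we use the completed tensor product, and the image is closed by the Casselman--Wallach theorem.

By Lemma~\ref{lem:nocusp}, the constant term is injective on the span of the functions $\FJ^\sigma(\phi,\Phi)$. So, for fixed $(\phi^v,\Phi^v)$, the $a$-th Fourier coefficient is a Whittaker functional on $\mathcal R_v$. Such functionals form a space of dimension at most one. Thus the $a$-th coefficient is a pure tensor, and so is $\CB$ by Proposition~\ref{prop:FJ}.

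Now consider the vectors $\varphi\in\CH$ for which the bilinear form $(f_v,f^v)\mapsto\CP((f_v\otimes f^v)\varphi)$, on test functions on $G(F_v)$ and $G(\A^v)$, has rank at most one. They form a closed set which contains every $D(\phi_v\otimes\phi^v)$. This set is stable under both Hecke algebras, and hence under the von Neumann algebras that they generate.

We may assume that $\pi_1$ and $\pi_2$ differ both at $v$ and outside $v$. Take a vector of this set with non-zero components in $\pi_1$ and $\pi_2$. Project it to the part of $\CH$ whose component at $v$ is $\pi_{1,v}$ or $\pi_{2,v}$, and whose component outside $v$ is $\pi_1^v$ or $\pi_2^v$. If neither $\pi_{1,v}\otimes\pi_2^v$ nor $\pi_{2,v}\otimes\pi_1^v$ occurred in $\CH$, the resulting bilinear form would have rank two. So one of them occurs.
\end{proof}

\section{Rankin--Selberg integrals and root numbers}\label{s:signs}

\subsection{The zeta integrals}

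Let $k\ge n$, $\ell=k-n$ and $H_k=\GSpin(A_\ell\oplus W)$. Let $P_k$ be the stabilizer of the isotropic space with ordered basis
\[
b_{n-1},\dots,b_1,\ b_0+a_0,\ a_{-1},\dots,a_{-\ell}.
\]
Its Levi is $\GL_k\times T$. Let $\rho$ be an isobaric sum of distinct unitary cuspidal representations, of total degree $k$. Let $\Eis(f,s)$ be the Eisenstein series of a section $f$ of $\rho|\cdot|^s\rtimes\sigma$.

Let $\pi$ be a cuspidal representation of $G(\A)$ with weak transfer $\tau$. For $\varphi\in\pi$, let $\CZ(s,\varphi,f)$ be the integral over $[G]$ of $\overline\varphi$ times the Bessel coefficient of $\Eis(f,s)$ for $(a_\ell,\dots,a_1;a_0)$. For $\rho=\tau$ we have
\begin{equation}\label{eq:residue}
\lim_{s\to1/2}(s-\tfrac12)^r\CZ(s,\varphi,f)=\langle D\phi,\varphi\rangle,\qquad
\phi=\lim_{s\to1/2}(s-\tfrac12)^r\Eis(f,s).
\end{equation}

We quote the Euler product from \cite[\S4]{JZ20} and \cite[Theorem 1.1]{Yan25a}. Its unramified part is credited there to Jiang, Soudry and Zhang. The unfolding is the same for every form of $G$, as in \cite{JZ20} and \cite[\S9]{Yan26}.

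If $\CP$ vanishes on $\pi$, then $\CZ=0$. Otherwise $\CP=\otimes\mathfrak b_w$ on $\pi$, by the uniqueness of Bessel models \cite{Yan25b}. For factorizable data and a large finite set $S$,
\begin{equation}\label{eq:Euler}
\CZ(s,\varphi,f)=\frac{L^S(s+\frac12,\wt\tau\times\rho)}{d^S(s)}\prod_{w\in S}Z_w(s,\varphi_w,f_w),
\end{equation}
where
\[
d^S(s)=L^S(s+1,\wt\Sigma\times\rho)\,L^S(2s+1,\rho,\wedge^2\otimes\omega^{-1}).
\]
For $\mathrm{Re}(s)\gg0$ the local integral is
\begin{equation}\label{eq:localzeta}
Z_w(s,\varphi,f)=\int_{R'\bs R}\overline{\mathfrak b_w(g\varphi)}\,f_s(xg)\,\psi_{N_\ell}^{-1}(x)\,dx\,dg.
\end{equation}
Here $R=N_\ell\rtimes G$, and $R'$ consists of the elements of $R\cap P_k$ whose $\GL_k$-component is upper triangular unipotent. The section $f_s$ is made scalar-valued by a Whittaker functional of $\rho_w$.

The set $P_kR$ is open. The restrictions of Whittaker functions to the mirabolic subgroup include all smooth functions which are compactly supported modulo the unipotent subgroup. So we can choose $f$ such that the integrand in \eqref{eq:localzeta} has small compact support. Then $Z_w$ is entire, and it can be made non-zero at any given point. By \eqref{eq:Euler}, every $Z_w$ is therefore meromorphic.

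Let $\CW_w(s)$ be the Jacquet functional on $\rho_w|\cdot|^s\rtimes\sigma_w$, for a global Bessel datum of depth $k$ and length $1$. It is entire and nowhere zero. Let $M_w^*(s)$ be the standard intertwining operator, normalized by Shahidi's local coefficient so that
\[
\CW_w(-s)\circ M_w^*(s)=\CW_w(s).
\]
Its target is $(\wt\rho_w\otimes\omega_w)|\cdot|^{-s}\rtimes\sigma_w$ if $k$ is even. If $k$ is odd, $\sigma_w$ is replaced by $\sigma_w^c$. For tempered $\rho_w$, it is holomorphic at $0$ \cite{Sha90}. If its source and target at $0$ coincide and are irreducible, then $M_w^*(0)=1$.

\subsection{Behavior at the center}

Let $\pi$ be a summand of $\CH$. Let $S$ be a finite set containing the archimedean and dyadic places, outside of which $\alpha$ and $\delta$ are units and all our data are unramified.

For $j\ge n$ and $t\in\mathbb R^j$, let $\rho_t$ be the isobaric sum of the $2j$ characters $|\cdot|^{\sqrt{-1}\,t_i}$ and $\omega|\cdot|^{-\sqrt{-1}\,t_i}$. Call $t$ \emph{general} if $L(\frac12,\wt\tau\times\rho_t)\ne0$ and if, at each $w\in S$, these characters are distinct and do not occur in $\Sigma_w$. This excludes a locally finite union of hyperplanes.

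\begin{lemma}\label{lem:center}
Let $w\in S$ and let $t$ be general. Let $\rho_0$ be empty, or $\Sigma_w$, or a character occurring in $\Sigma_w$. Put $\rho_w=\rho_0\times\rho_{t,w}$. Then $\rho_w\rtimes\sigma_w$ is irreducible, and $Z_w(s)$ is holomorphic at $s=0$ on all holomorphic sections.
\end{lemma}

\begin{proof}
The stabilizer in the Weyl group of the discrete inducing datum is generated by reflections. For each of them, the Langlands--Shahidi $L$-factor of the root contains $\zeta_{F_w}(s)$, $\zeta_{E_w}(s)$ or $L(s,\Sigma_w\times\wt\Sigma_w)$. It therefore has a pole at $0$, and the Plancherel density vanishes \cite{Sha90}. So the $R$-group is trivial, and the induced representation is irreducible. The same argument shows that $\rho_0\rtimes\sigma_w$ is irreducible at every place.

Now let $\rho$ be $\rho_t$ or $\Sigma\boxplus\rho_t$. Then $L^S(\frac12,\wt\tau\times\rho)\ne0$. By \eqref{eq:Euler}, it suffices to show that $d^S(s)\Eis(f,s)$ is holomorphic at $0$. The function $d^S$ has one pole at $0$ for each of the $j$ pairs of characters, and one for each cuspidal constituent of $\Sigma$ that occurs in $\rho$.

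Each of these poles belongs to a root. The corresponding rank-one induced representation is irreducible, so the global rank-one intertwining operator at $0$ is a scalar. The Whittaker coefficient of the rank-one Eisenstein series has a simple zero at $0$. By the functional equation, the scalar is $-1$. Hence the Eisenstein series in several variables, which is holomorphic near the origin, vanishes on the hyperplane of this root. These hyperplanes are distinct. Restricting to the diagonal shows that $\Eis(f,s)$ vanishes at $0$ to the required order.

It remains to treat a character $\rho_0$. Write $\Sigma_w=\chi'\times\rho_0$. Realize $\chi'\times\rho_w$ by induction from the stabilizer of the line through $a_{-\ell-1}$. Inserting its Jacquet integral in \eqref{eq:localzeta} gives
\[
Z_w^{\chi'\times\rho_w}(s,\varphi,f)=\int Z_w^{\rho_w}(s,\varphi,f(x))\,\psi_{N_{\ell+1}}^{-1}(x)\,dx.
\]
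Here $x$ runs over $\exp(a_{\ell+1}\wedge(A_\ell\oplus W))$, which is the open cell. Take $f(x)$ to be a compactly supported function of $x$ times a given section for $\rho_w$. We see that holomorphy for $\chi'\times\rho_w$ implies holomorphy for $\rho_w$.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $w\notin S$ and let $k$ be even. Suppose that $\rho_w$ is tempered, that $\wt\rho_w\otimes\omega_w\cong\rho_w$, and that its central character is $\omega_w^{k/2}\eta'_w$. Then $Z_w$ is holomorphic at $0$, and
\[
Z_w(0,\varphi,M_w^*(0)f)=\eta'_w(-\alpha)\,Z_w(0,\varphi,f).
\]
\end{lemma}

\begin{proof}
Pass to $\SO$. By \cite[Theorem 5.1]{GRS11} and the Bernstein--Zelevinsky filtration, as in \cite[\S1.4]{MW12}, the module $J_\ell(\rho_w|\cdot|^s\rtimes\sigma_w)$ has a finite filtration of the following kind. Its bottom term is compactly induced from the Bessel subgroup of $G$. Each other term is induced from a parabolic subgroup with a Levi factor $\GL_i$, $1\le i\le n$. This factor acts by the $(k-i)$-th derivative of $\rho_w$, twisted by $|\cdot|^{s+1/2}$.

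On the bottom term $Z_w$ is entire. If $Z_w$ had a pole at $0$, its leading coefficient would therefore give a non-zero map from one of the other terms to $\pi_w$. Derivatives of tempered representations have central exponents $\ge0$. So the center of $\GL_i$ has exponents $\ge i/2$ on that term. On the Jacquet modules of $\pi_w$ its exponents have absolute value $<i/2$. This contradicts the second adjointness theorem.

The representation $\overline\pi_w$ is a quotient of a standard module induced from characters. By \cite[Proposition 1.3]{MW12}, the Bessel multiplicity of two standard modules equals that of the tempered representations of the special orthogonal groups from which they are induced. This proposition does not depend on any classification. Hence every constituent of $\rho_w\rtimes\sigma_w$ on which $Z_w(0)$ is non-zero is generic for the datum of length $d=-\alpha$. There is exactly one such constituent. It remains to compute the scalar by which $M_w^*(0)$ acts on it.

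The unit $d$ is the norm of a unit $t\in E_w$. The automorphism $\theta_t$ multiplies the Weyl element defining the intertwining operator by $dI_k$. So
\[
M_w^*(0)(f\circ\theta_t)=\eta'_w(d)\,(M_w^*(0)f)\circ\theta_t.
\]
The functional $f\mapsto\CW_w(0)(f\circ\theta_t)$ is a non-zero Whittaker functional of length $d$. By the last formula, $M_w^*(0)$ multiplies it by $\eta'_w(d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

The descent is non-zero for some $\alpha$. By \eqref{eq:coset} and the Hasse norm theorem, it suffices to show that $\TD_\alpha\ne0$ implies $\eta_v(-\alpha)=\epsilon_v(\tau,\sigma)$ for each $v$. We use the identity
\begin{equation}\label{eq:hyperbolic}
\epsilon(\tfrac12,\varrho\oplus\wt\varrho,\psi_v)=\det\varrho(-1)
\end{equation}
for a Weil--Deligne representation $\varrho$. It shows that both signs are $1$ if $v$ splits in $E$. So assume that $E_v$ is a field. Choose $\pi$ and $S\ni v$ as above, with $|S|\ge2$, and choose a general $t$.

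Choose a quadratic extension $E'/F$, with character $\eta'$, such that $E'_v=E_v$ and all other places of $S$ split in $E'$. The group $\prod_{w\in S}E_w'^\times/F_w^\times$ injects into the compact group $\A_{E'}^\times/E'^\times\A^\times$. So the characters of the latter are dense in the dual of the former. We can therefore choose a Hecke character $\sigma'$ of $E'$, with automorphic induction $\Sigma'$, such that:
\begin{itemize}
\item $\sigma'|_{\A^\times}=\omega$ and $\sigma'_v=\sigma_v$;
\item for each $w\in S\smallsetminus\{v\}$ there is $t_w\in\mathbb R$ with $(t_w,t)$ general and $\Sigma'_w\times\rho_{t,w}=\rho_{(t_w,t),w}$.
\end{itemize}

Put $\rho=\Sigma'\boxplus\rho_t$, and let $S'\supset S$ be a large finite set. By the Casselman--Shalika formula, the Whittaker coefficient of $\Eis(f,s)$ is $d^{S'}(s)^{-1}\prod_{w\in S'}\CW_w(s)(f_w)$. So the functional equation of the Eisenstein series, together with \eqref{eq:Euler}, gives
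\begin{multline*}
L^{S'}(\tfrac12+s,\wt\tau\times\rho)\prod_{w\in S'}Z_w(s,\varphi_w,f_w)\\
=L^{S'}(\tfrac12-s,\wt\tau\times\rho)\prod_{w\in S'}Z_w(-s,\varphi_w,M_w^*(s)f_w).
\end{multline*}

Choose data with all $Z_w(0)\ne0$, and let $s\to0$. The local $L$-factors are finite at $\frac12$, so the ratio of the two $L$-functions tends to $\epsilon(\frac12,\wt\tau\times\rho)$. By Lemma~\ref{lem:center}, the ratio of the local integrals tends to $1$ for $w\in S$. By Lemma~\ref{lem:outside}, it tends to $\eta'_w(-\alpha)$ for $w\notin S$. The summand $\rho_t$ does not change the root number. Hence
\[
\epsilon(\tfrac12,\wt\tau\times\Sigma')=\prod_{w\notin S}\eta'_w(-\alpha)=\eta_v(-\alpha).
\]

The left side equals $\prod_w\epsilon_w(\tau,\sigma')$. For $w\ne v$, either $E'_w$ is split or $\tau_w$ is unramified, and \eqref{eq:hyperbolic} gives $\epsilon_w(\tau,\sigma')=1$. The remaining factor is $\epsilon_v(\tau,\sigma)$. \qed

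\subsection{The sign of the outer automorphism}

\begin{proposition}\label{prop:sign}
Suppose that $\sigma_v=\sigma_v^c$. There is an involution $\mathsf J_v$ of $\CE_v$ such that $\mathsf J_vh=\iota(h)\mathsf J_v$ for $h\in H(F_v)$, and $\CB\circ\mathsf J_v=\CB$.
\end{proposition}

\begin{proof}
Write $\sigma_v=\chi_0\circ\Nm$. Then $\omega_v=\chi_0^2$, and passing to $\SO$ at $v$ makes $\sigma_v$ trivial. For each summand $\pi$ of $\CH$, uniqueness of Bessel models gives $\mathfrak b_v\circ\pi_v(\varepsilon)=e(\pi_v)\mathfrak b_v$ with $e(\pi_v)=\pm1$.

Extend $\tau_v|\cdot|^s\rtimes1$ to $\Orth(V)$ by using the trivial character of $\Orth(V_0)$. Let $\mathsf J_v$ be the action of $-1_{A_n}\oplus1_W$. At $s=\frac12$ it descends to the Langlands quotient $\CE_v$. We have
\[
-1_{A_n}\oplus1_W=(-1_{A_n\oplus B}\oplus c)\,\varepsilon,
\]
and sections are left invariant under the first factor. The substitution $g\mapsto\varepsilon g$ in \eqref{eq:localzeta} gives
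\[
Z_v(s,\varphi,\mathsf J_vf)=e(\pi_v)Z_v(s,\varphi,f).
\]
By \eqref{eq:residue}, $\mathsf J_v$ multiplies the $\pi$-component of $D$ by $e(\pi_v)$. We are free to replace $\mathsf J_v$ by $-\mathsf J_v$. So it suffices to show that $e(\pi_{1,v})=e(\pi_{2,v})$ for any two summands. By Proposition~\ref{prop:factor}, we may assume that $\pi_1^v=\pi_2^v$.

Choose a unitary Hecke character $\chi_1$ with component $\chi_0$ at $v$. Choose $S\ni v$ suitable for both $\pi_i$, take $t$ general, and put $\rho=\chi_1\boxplus\rho_t$. Now $k$ is odd. So the other side of the functional equation unfolds to the period for $\sigma^c$, which is $\CP\circ\varepsilon$. Use the same data outside $v$ for $i=1,2$. The functional equation then reads
\[
Z_v(s,\varphi_i,f_i)\,\Gamma(s)=e(\pi_{i,v})\,Z_v(-s,\varphi_i,M_v^*(s)f_i),
\]
with a meromorphic function $\Gamma$ which does not depend on $i$. By Lemma~\ref{lem:center}, $Z_v$ is holomorphic at $0$ and $M_v^*(0)=1$. Choosing data with $Z_v(0)\ne0$, we get $e(\pi_{i,v})=\Gamma(0)$ for both $i$.
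\end{proof}

\section{Irreducibility of the twisted automorphic descent}\label{s:irr}

Assume that $\CH\ne0$, and fix a summand $\pi$. We apply Section~\ref{s:Fourier} with $m=n+1$ and $V_1=W$, so that $\dim\mathbf V=6n+5$.

\subsection{A residual representation attached to $\pi$}

Let $\gamma_1,\dots,\gamma_q$ be the list $\tau_1,\dots,\tau_r$ followed by the cuspidal constituents of $\Sigma$. They are pairwise non-isomorphic, and $\wt\gamma_i\otimes\omega\cong\gamma_i$. Put $s_i^0=1$ for $i\le r$ and $s_i^0=\frac12$ for $i>r$. Let $\Eis(f,s_1,\dots,s_q)$ be the Eisenstein series on $\GSpin(\mathbf V)$ induced from $\bigotimes\gamma_i|\cdot|^{s_i}\otimes\pi$.

\begin{lemma}\label{lem:F}
The limits $\lim_{s\to s^0}\prod_i(s_i-s_i^0)\Eis(f,s)$ exist. The space $\CF$ that they form has the following properties.
\begin{enumerate}
\item For $\phi\in\CF$, the functions $g\mapsto\phi_0(gh)$ on $G(\A)$ lie in $\pi$, and they are not all zero. The torus of $\SL_2$ acts on the left on $\phi_0$ by a fixed character.
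\item For almost all $u$, $\CF$ is $\Pi_u$-isotypic, with $\Pi_u$ as in Lemma~\ref{lem:Piu}.
\item Condition \textup{(V)} holds on $\CF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cuspidal components of the Eisenstein series are given by intertwining operators $M(\mathsf w,s)$, indexed by signed permutations. The rank-one operators for the roots $s_i\pm s_j$ are holomorphic at $s^0$, because the $\gamma_i$ are distinct. Those for the roots $s_i$ have at most simple poles \cite[IV.3.11]{MW95}. So the limit exists, and only those $\mathsf w$ which change every sign contribute.

Let $\mathsf w_0$ be the shortest such element. The constant term of the limit along the parabolic subgroup with Levi $\GL_{2m}\times G$ is the Eisenstein series on $\GL_{2m}$ formed from
\[
M_0f=\lim_{s\to s^0}\prod_i(s_i-s_i^0)M(\mathsf w_0,s)f\ \in\ \Sigma|\cdot|^{-1/2}\times\tau|\cdot|^{-1}\rtimes\pi.
\]
This induced representation of $\GL_{2m}$ is irreducible and generic. Its Eisenstein series is holomorphic by (F), and has a non-zero Whittaker coefficient.

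We check that $M_0\ne0$. In the Gindikin--Karpelevich formula, the root $s_i$ contributes
\[
\frac{L^S(s_i,\gamma_i\times\wt\tau)\,L^S(2s_i,\gamma_i,\mathrm{Sym}^2\otimes\omega^{-1})}{L^S(s_i+1,\gamma_i\times\wt\tau)\,L^S(2s_i+1,\gamma_i,\mathrm{Sym}^2\otimes\omega^{-1})}.
\]
This has a simple pole at $s_i^0$. For $i\le r$ the pole comes from the first factor. For $i>r$ it comes from the second, and the first factor is non-zero because $L(\frac12,\wt\tau\times\Sigma)\ne0$. The factors for the other roots are finite and non-zero. So the product of the local operators at $S$ is holomorphic at $s^0$. It is non-zero on suitable sections supported in the open cell. This proves (1).

At almost all places $u$, the source of $M_0$ is a quotient of the standard module of $\Pi_u$. Its target embeds in the corresponding costandard module. So its image is $\Pi_u$, which proves (2). Part (3) follows from Lemma~\ref{lem:Piu} and the cuspidality of $\pi$.
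\end{proof}

Put $a_0=\alpha/2$. For $a\in F^\times$, the first Bessel datum defining $\phi_a$ leaves the sum of $W$, $\langle-2a\rangle$ and $n$ hyperbolic planes. By Lemma~\ref{lem:Piu}, $\phi_a$ vanishes on $\CF$ unless $a/a_0$ is a square at almost all places. Therefore
\begin{equation}\label{eq:oneclass}
\phi_a=0\quad\text{for }\phi\in\CF\text{ and }a\notin a_0F^2.
\end{equation}

For $a=a_0$ the remaining space is $V$. Let $D'\phi$ be the first Bessel coefficient, restricted to $H(\A)$. By Lemma~\ref{lem:Piu},
\[
D'\CF\subset\CA,\qquad\phi_{a_0}|_{G(\A)}=DD'\phi.
\]
The group $C$ centralizes $G(\A)$ and normalizes $H(\A)$. Its non-trivial element $z_v$ at $v$ acts on $H(F_v)$ by $\iota$. Let $\kappa$ be the character by which $C$ acts on the left on $\phi_0$, and put
\[
\Delta\phi=\int_C\kappa(z)\,DD'(z\phi)\,dz.
\]

\begin{proposition}\label{prop:double}
The space $\Delta\CF$ is a non-zero subspace of $\pi$.
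\end{proposition}

\begin{proof}
Let $\Omega_v^+$ and $\Omega_v^-$ be the even and odd Weil representations of the double cover of $\SL_2(F_v)$ whose Whittaker functionals belong to the square class of $a_0$. They have different central characters. We use two facts from \cite{GPS80,Wal91}.
\begin{itemize}
\item At an odd finite place, these are the only irreducible genuine representations with Whittaker functionals for this square class alone. The representation $\Omega_v^-$ is supercuspidal, and $\Omega_v^+$ has a one-dimensional Jacquet module.
\item A genuine cuspidal representation whose components are of this kind almost everywhere is $\bigotimes_v\Omega_v^\pm$, with at least one minus sign.
\end{itemize}

Let $\mathcal R$ be the span of all the functions $\FJ^{\beta,\kappa}(\phi,\Phi)$ with $\phi\in\CF$. By Proposition~\ref{prop:FJ} and \eqref{eq:oneclass}, their Fourier coefficients are supported on $a_0F^2$. As in \cite{How81}, this has a local consequence. Let $u$ be finite and $b\in F_u\smallsetminus a_0F_u^2$. Average a function in $\mathcal R$ against $\psi_u(-b\,\cdot)$ over a large compact subgroup of $N(F_u)$. The result vanishes at all points with trivial $u$-component, and hence everywhere by weak approximation. So no subquotient of $\mathcal R$ has a Whittaker functional for $b$.

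By Lemma~\ref{lem:F}(1) and the choice of $\kappa$, the constant terms of $\mathcal R$ are not all zero. They lie in the principal series of one automorphic character of the torus. By the first fact, at almost all places this principal series contains $\Omega_u^+$. So the character agrees almost everywhere, and hence everywhere, with that of the constant term of the theta series in $\bigotimes_v\Omega_v^+$. Thus $\mathcal R$ has the central character of $\bigotimes_v\Omega_v^+$. By the second fact, $\mathcal R$ contains no non-zero cuspidal function.

If $\beta$ is orthogonal to $\pi$, then $\phi_0^{\beta,\kappa}=0$. So $\FJ^{\beta,\kappa}$ is cuspidal, hence zero, and $\phi_{a_0}^{\beta,\kappa}=0$. Thus $\Delta\phi$ is orthogonal to every rapidly decreasing function orthogonal to $\pi$. This means that $\Delta\phi\in\pi$.

Finally, $\mathcal R\ne0$, and a non-zero genuine automorphic function cannot equal its constant term. So some Fourier coefficient with index in $a_0F^{\times2}$ is non-zero. Translating by the rational torus, we may take the index to be $a_0$. By Proposition~\ref{prop:FJ}, $\Delta\CF\ne0$.
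\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Let $\Lambda:\CF\to\CE$ be the $\CE$-component of $p\circ D'$. It is $H(\A)$-equivariant. Suppose that $\CE^c\ne\CE$, and let $z_0\in C$ be the rational element $-1$. Then $D'(z_0\phi)=(D'\phi)\circ\iota$. So the $\CE^c$-component of $p(D'\phi)$ is $\Lambda(z_0\phi)\circ\iota$. Also $\kappa(z_0)=1$. In all cases, Proposition~\ref{prop:constant} therefore gives
\begin{equation}\label{eq:final}
\CP(\Delta\phi)=c_0\int_C\kappa(z)\,\CB(\Lambda(z\phi))\,dz,
\end{equation}
where $c_0=1$ if $\CE^c=\CE$ and $c_0=2$ otherwise.

Let $\wt\CE$ be the smooth representation of $H(\A)\rtimes C$ induced from $\CE$, realized on functions $\xi:C\to\CE$. Put
\[
\wt\Lambda(\phi)(z)=\Lambda(z\phi),\qquad\wt\CB(\xi)=\int_C\kappa(z)\,\CB(\xi(z))\,dz.
\]
The map $\wt\Lambda:\CF\to\wt\CE$ is equivariant, and \eqref{eq:final} reads $\CP\circ\Delta=c_0\,\wt\CB\circ\wt\Lambda$.

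The local component of $\wt\CE$ at $v$ is irreducible if $\sigma_v\ne\sigma_v^c$. Otherwise it is the sum of two inequivalent irreducible representations, defined by
\[
\xi(zz_v)=\pm\mathsf J_v\xi(z).
\]
So $\wt\CE$ is a direct sum of pairwise inequivalent irreducible representations. By Proposition~\ref{prop:sign}, $\wt\CB$ vanishes on a summand unless the sign at each such $v$ is $\kappa(z_v)$. Hence $\wt\CB$ is non-zero on at most one summand $\wt\CE_0$.

By Proposition~\ref{prop:double}, $\Delta\CF$ is dense in $\pi$, so $\CP\circ\Delta\ne0$. Therefore the image of $\wt\Lambda$ has a non-zero projection to $\wt\CE_0$. Since the summands are inequivalent, the image contains all $K$-finite vectors of $\wt\CE_0$, where $K$ is a maximal compact subgroup normalized by $C$.

Let $\phi_1\in\CE$ be $K$-finite, and put $\xi(z)=\kappa(z)\phi_1$. Choose $\phi\in\CF$ such that $\wt\Lambda(\phi)$ is the $\wt\CE_0$-component of $\xi$. Since $C$ centralizes $G(\A)$, for all $g\in G(\A)$ we have
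\[
\CP(gD\phi_1)=\wt\CB(g\xi)=\wt\CB(g\wt\Lambda\phi)=c_0^{-1}\CP(g\Delta\phi).
\]
By \eqref{eq:inj}, $D\phi_1=c_0^{-1}\Delta\phi\in\pi$. The $K$-finite vectors are dense in $\CE$, so $D\CE\subset\pi$. Thus $\pi$ is the only summand of $\TD_\alpha$. \qed

\section{Application to the global Gan--Gross--Prasad conjecture}\label{s:GGP}

\begin{proof}[Proof of Theorem~\ref{thm:GGP}]
The first assertion is a case of the reciprocal non-vanishing of Bessel periods of \cite{JZ20,Yan25a}, and we recall the argument. Take $\rho=\tau$ in Section~\ref{s:signs}.

If $\CP$ vanishes on $\pi$, then $\CZ=0$. By \eqref{eq:residue}, $\pi$ is orthogonal to $\TD_\alpha$.

Suppose that $\CP$ is non-zero on $\pi$. In \eqref{eq:Euler}, the numerator has a pole of order $r$ at $s=\frac12$, and $d^S(\frac12)$ is finite and non-zero. The local integrals can be chosen entire and non-zero at $\frac12$. By \eqref{eq:residue}, $\pi$ is not orthogonal to $\TD_\alpha$.

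In this case $\TD_\alpha\ne0$, so Theorem~\ref{thm:main}(1) gives the condition on $\alpha$. By Theorem~\ref{thm:main}(2), the orthogonal projection from $\pi$ to $\TD_\alpha$ is a non-zero map between irreducible representations. Hence $\pi\cong\TD_\alpha$.
\end{proof}

\end{document}
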